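# A short proof of the Bernard–Rivière uniform regularity theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernard and Rivière proved that weak critical points of $\int F(H^2)$ are smooth. They also proved $\varepsilon$-regularity estimates for $\int(1+H^2)^{p/2}$ and $\int(1+|A|^2)^{p/2}$ that are uniform as $p\downarrow2$. We give short proofs of all three theorems, including the endpoint $p=2$. The endpoint follows from a pointwise inequality that bounds $H^2$ by a Jacobian. Uniformity in $p$ then follows from a choice of scale and needs no conservation laws.

## 1. Results

A *weak $W^{2,p}$ immersion* of a surface into $\mathbb R^3$ is a map $\Phi\in W^{1,\infty}_{\rm loc}\cap W^{2,p}_{\rm loc}$ whose induced metric $g$ is locally uniformly positive definite. We write $n$ for its Gauss map, $A$ for its shape operator, and $H=\frac12\operatorname{tr}A$. It is *conformal* if $g=e^{2\lambda}|dx|^2$. It is *critical* for an energy if the first variation along $\Phi+tw$ vanishes for all $w\in C_c^\infty$. Let $D_r(a)$ be the disc of radius $r$ about $a$, and let $D_r=D_r(0)$.

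**Theorem A.** *Let $p\ge1$, and let $F\in C^1([0,\infty))$ satisfy, for $t\ge0$,*
$$0\le F(t^2)\le C_0(1+t^p),\qquad C_0^{-1}t^{p-1}\le tF'(t^2)\le C_0(1+t^{p-1}).\tag{1}$$
*If a weak $W^{2,p}$ immersion is critical for $\int F(H^2)\,d\mathrm{vol}_g$, then $H$ is locally bounded. If moreover $t\mapsto tF'(t^2)$ is smooth on $\mathbb R$ with smooth inverse, then the immersion is smooth in conformal charts.*

Letting $t\to0$ in (1) shows that necessarily $p\ge2$.

For the next two theorems, fix $q>2$ and let $p\in[2,q]$. Let $\Phi$ be a conformal weak $W^{2,p}$ immersion of $D_2$ with
$$\|\nabla n\|_{L^2(D_2)}\le\varepsilon_0,\qquad \|\nabla\lambda\|_{L^1(D_2)}\le m,\qquad \int_{D_2}e^{2\lambda}\,dx\le\Lambda .\tag{2}$$
The theorems assert that there are $\varepsilon_0>0$ and $\gamma\in(0,1]$, depending only on $q$, for which the following hold.

**Theorem B.** *If $\Phi$ is critical for $\mathcal W_p=\int_{D_2}(1+H^2)^{p/2}d\mathrm{vol}_g$, then*
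$$\big\|(1+H^2)^{p/2}e^{2\lambda}\big\|_{L^\infty(D_1)}\le C(q,m,\Lambda)\,\mathcal W_p(\Phi).$$

**Theorem C.** *If $\Phi$ is critical for $\mathcal E_p=\int_{D_2}(1+|A|^2)^{p/2}d\mathrm{vol}_g$, then*
$$\big\|(1+|A|^2)^{p/2}e^{2\lambda}\big\|_{L^{1+\gamma}(D_1)}\le C(q,m,\Lambda)\,\mathcal E_p(\Phi).$$

These statements contain the three main theorems of Bernard and Rivière [BR].

- Theorem A is their Theorem I.1. Their hypothesis "smooth and invertible" is used in the sense stated above; see the end of their Section III.
- Theorem B gives their Theorem I.2, since the energy bounds the area and $L^{2,\infty}(D_2)\subset L^1(D_2)$.
- Theorem C gives their Theorem I.3, after a dilation of the domain. Take $q=3$ and $\delta=\gamma$. For $p\in[2,2+\delta]$ we get $\||\nabla n|e^{(2-p)\lambda/p}\|_{L^{2+2\gamma}(D_1)}\le C\mathcal E_p^{1/p}$.

### Previous work

Rivière [R] proved that weak Willmore immersions are smooth. His method integrates the conservation laws attached to translations, rotations and dilations (see also [B]). It then applies compensation estimates to a coupled elliptic system for two of the potentials, called $\vec R$ and $S$. Lan, Martino and Rivière [LMR] revisit this proof without conformal coordinates. They also use the Bourgain–Brezis inequality [BB] to place the translation potential in $L^2$. The same scheme underlies the recent higher-dimensional theorem of Lan [L].

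For fixed $p>2$, Kuwert, Lamm and Li [KLL] proved smoothness for $\mathcal W_p$ and $\mathcal E_p$, with estimates that degenerate as $p\downarrow 2$. The uniform estimates are due to [BR], and I know of no other proof of them.

### What is new

The contribution is the proof. It separates qualitative regularity from uniformity, and shortens both.

| Step | In [BR] | Here |
|---|---|---|
| Regularity for $p>2$ | Bootstrap in a perturbed $(\vec R,S)$ system | Young's inequality applied to the Euler–Lagrange equation |
| Regularity for $p=2$ | The $(\vec R,S)$ system and Lorentz-space Wente estimates | The pointwise inequality (7), with the classical Wente and Gehring lemmas |
| Uniformity for $\mathcal W_p$ | Coupled Morrey decay of four potentials, then Adams' theorem | Choosing a maximum point |
| Uniformity for $\mathcal E_p$ | The same, plus nonlinear commutator estimates and Gehring's lemma | One test function, Gehring's lemma and induction on the radius |

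The argument also gives slightly more. The threshold $\varepsilon_0$ does not depend on $m$, and Theorem C holds on every interval $[2,q]$, not only near $p=2$. No result of [BR] and no regularity theorem for curvature energies is used.

## 2. Preliminaries

For a disc $B$, let $B/2$ be the concentric disc of half the radius. Put
$$\langle v\rangle_{s,B}=\Big(\frac1{|B|}\int_B|v|^s\Big)^{1/s},\qquad s'=\frac s{s-1}.$$
Besides the Sobolev, Poincaré and Calderón–Zygmund inequalities, we use two classical results.

**(W) Wente's inequality** ([W]; [H, Theorem 3.1.2]). *Let $f_1,f_2\in W^{1,2}(B)$ and $J=\partial_1f_1\,\partial_2f_2-\partial_2f_1\,\partial_1f_2$. The equation $\Delta\mu=J$ has a unique solution in $W_0^{1,2}(B)$, and*
$$\|\mu\|_\infty+\|\nabla\mu\|_2\le C\|\nabla f_1\|_2\|\nabla f_2\|_2 .$$
*Hence $|\int\varphi J|\le C\|\nabla\varphi\|_2\|\nabla f_1\|_2\|\nabla f_2\|_2$ for $\varphi\in W_0^{1,2}\cap L^\infty(B)$.*

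**(G) Gehring's lemma.** *There is an absolute constant $\theta>0$ with the following property. Suppose that $v\in L^2(B_0)$ satisfies*
$$\langle v\rangle_{2,B/2}^2\le\theta\langle v\rangle_{2,B}^2+K\langle v\rangle_{1,B}^2\quad\text{for all discs }B\Subset B_0 .$$
*Then there is $\gamma=\gamma(K)\in(0,1]$ such that $\langle v\rangle_{2+2\gamma,B_0/2}\le C(K,\tau)\langle v\rangle_{\tau,B_0}$ for every $\tau>0$.*

For $\tau=2$ this is the Giaquinta–Modica version [G, Chapter V, Proposition 1.1]. The standard lowering of the exponent $\tau$ is [IN, Theorem 2].

### The first variation

Let $b_{ij}=n\cdot\partial_{ij}\Phi$, so that $A=g^{-1}b$. Let $\operatorname{Hess}$ denote the covariant Hessian of $g$, so that $\operatorname{Hess}\Phi=b\,n$. Along $\Phi+tw$ we have, pointwise,
$$\dot g_{ij}=\partial_i\Phi\cdot\partial_jw+\partial_j\Phi\cdot\partial_iw,\qquad \dot b=n\cdot\operatorname{Hess}w,\qquad \dot A=g^{-1}(\dot b-\dot gA).\tag{3}$$
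For each of our energies, the first variation pairs $\nabla^2w$ with $L^{p'}_{\rm loc}$ coefficients and $\nabla w$ with $L^1_{\rm loc}$ coefficients. By mollification, every compactly supported $w\in W^{1,\infty}\cap W^{2,p}$ is an admissible test field.

Now let $\Phi$ be conformal. Then
$$\Delta\Phi=2e^{2\lambda}Hn,\qquad \partial_in=-\textstyle\sum_jA_{ij}\partial_j\Phi,\qquad A_{ij}=A_{ji}.\tag{4}$$
Also $\operatorname{tr}\dot b=n\cdot\Delta w$ and $\operatorname{tr}(\dot gA)=-2\nabla n\cdot\nabla w$, and the area element varies by $\nabla\Phi\cdot\nabla w\,dx$. Set
$$k=e^\lambda(1+|A|^2)^{1/2}=(e^{2\lambda}+|\nabla n|^2)^{1/2},$$
$$u=HF'(H^2),\qquad U=un,\qquad X_j=2u\,\partial_jn+F(H^2)\,\partial_j\Phi .$$
By (3), the first variation of $\int F(H^2)\,d\mathrm{vol}_g$ is $\int (U\cdot\Delta w+X\cdot\nabla w)\,dx$. So a critical point satisfies
$$\Delta U=\operatorname{div}X,\qquad |X|\le Ck\,(1+|U|).\tag{5}$$
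The bound follows from (1), which gives $F(H^2)\le C(1+|H||u|)$. For $\mathcal W_p$ the constant depends only on $q$.

**Conformal charts.** As in [BR], smoothness in Theorem A refers to the standard conformal charts. Every weak $W^{2,2}$ immersion has local conformal reparametrizations $\tilde\Phi=\Phi\circ\psi$, where $\psi$ and $\psi^{-1}$ are Lipschitz and $W^{2,2}$ ([MS], [H]; see [LMR] for a complete account). By (4), $\tilde\Phi\in W^{2,p}_{\rm loc}$. The relation $d\Phi=(d\tilde\Phi\circ\psi^{-1})\,d\psi^{-1}$ then gives $\psi^{-1}\in W^{2,p}_{\rm loc}$. So smooth test fields for $\tilde\Phi$ are admissible for $\Phi$, and $\tilde\Phi$ is critical. From now on $\Phi$ is conformal.

### A linear estimate

**Lemma 1.** *Let $s>2$ and $U\in L^{s'}(D_1)$. Suppose that $\Delta U=\operatorname{div}X$, where $|X|\le\kappa(1+|U|)$ and $\|\kappa\|_{L^s(D_1)}\le K$. Then*
$$\|U\|_{L^\infty(D_{1/2})}\le C(s,K)\,\|1+|U|\|_{L^{s'}(D_1)}.$$

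*Proof.* Put $v=1+|U|$ and define $\beta>0$ by $\frac1s=\frac12-2\beta$. Suppose that $v\in L^t(D_\rho)$ with $t\ge s'$. Then $X\in L^a(D_\rho)$, where $\frac1a=\frac1s+\frac1t\le1$.

On $D_\rho$, the function $U$ is the sum of $\frac{x}{2\pi|x|^2}*(X1_{D_\rho})$ and a harmonic function. The kernel is locally in $L^c$ for $\frac1c=\frac12+\beta$. Young's inequality and the interior estimate for harmonic functions give, for $\rho'<\rho$,
$$\|v\|_{L^{t^*}(D_{\rho'})}\le C\|v\|_{L^t(D_\rho)},\qquad \frac1{t^*}=\max\Big(\frac1t-\beta,\,0\Big).$$
Starting from $t=s'$, we reach $t=\infty$ in at most $\lceil1/\beta\rceil$ steps. ∎

## 3. Proof of Theorem A

For $p>2$, Lemma 1 applies directly to (5). For $p=2$ we first need a small gain of integrability.

**Proposition 2.** *In Theorem A, let $p=2$. Then each point has a neighbourhood on which $\Phi\in W^{2,s}$ for some $s>2$.*

The potentials $L$ and $V$ below are those of [R] and [BR], and the use of the Bourgain–Brezis inequality follows [LMR]. The new step is (7), which makes a differential system for the potentials unnecessary.

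*Proof.* Constants may depend on $C_0$ and on a local bound for $|\lambda|$. Work in a disc $B_0$ about the given point, so small that $\|k\|_{L^2(B_0)}\le\varepsilon\le1$. There $u\in L^2$ and $X\in L^1$.

Let $B\Subset B_0$ be any disc, and let $r$ be its radius. Norms below are taken over $B$. Choose $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$, $\zeta=1$ on $B/2$, and $|\nabla\zeta|\le4/r$.

*Step 1: the potential $L$.* Since $\nabla U-X$ is divergence free, there is an $\mathbb R^3$-valued distribution $L$ on $B_0$ with
$$\partial_1U-\partial_2L=X_1,\qquad \partial_2U+\partial_1L=X_2 .$$
Equivalently, $2\bar\partial(U+iL)=X_1+iX_2$. So $U+iL$ is a holomorphic function plus the Cauchy transform of an $L^1$ function. In particular $L\in L^1_{\rm loc}$. Put
$$v=1+|u|+|L|.$$

We recall the short proof of the planar Bourgain–Brezis inequality (compare [BB], [M]). The bounded kernel $N=\bar z/(\pi z)$ satisfies $\bar\partial N=1/(\pi z)$. Every $Z\in C_c^\infty(\mathbb C)$ therefore equals $\bar\partial(N*\bar\partial Z)$, and so $\int Z^2=-\int(N*\bar\partial Z)\,\bar\partial Z$. Taking real parts gives
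$$\|\operatorname{Im}Z\|_2^2\le\|\operatorname{Re}Z\|_2^2+\pi^{-1}\|\bar\partial Z\|_1^2 .$$
By mollification this applies to the components of $\zeta(U+iL)$. By (5), $\|X\|_1\le C\varepsilon\|1+|u|\|_2$. Hence $L\in L^2_{\rm loc}$ and
$$\|\zeta L\|_2\le C\big(\|\zeta u\|_2+\varepsilon\|v\|_2+r^{-1}\|v\|_1\big).\tag{6}$$

*Step 2: a Jacobian dominates $u^2$.* For smooth $\Psi$, the equations for $L$ give
$$\partial_1(L\times\partial_2\Psi+U\times\partial_1\Psi)-\partial_2(L\times\partial_1\Psi-U\times\partial_2\Psi)=\sum_jX_j\times\partial_j\Psi+U\times\Delta\Psi .$$
This also holds for $\Psi=\Phi$, because the mollifications of $\Phi$ converge in $W^{2,2}$ and their gradients converge boundedly almost everywhere. For $\Psi=\Phi$ the right side vanishes by (4). Moreover $n\times\partial_1\Phi=\partial_2\Phi$ and $n\times\partial_2\Phi=-\partial_1\Phi$. So there is $V\in W^{1,2}_{\rm loc}(B_0,\mathbb R^3)$ with
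$$\partial_jV=u\,\partial_j\Phi+L\times\partial_j\Phi,\qquad |\nabla V|\le Cv .$$
The tangential parts of $\partial_1V$ and $\partial_2V$ are
$$u\,\partial_1\Phi+(L\cdot n)\,\partial_2\Phi\qquad\text{and}\qquad u\,\partial_2\Phi-(L\cdot n)\,\partial_1\Phi .$$
Therefore
$$\boxed{\;n\cdot(\partial_1V\times\partial_2V)=e^{2\lambda}\big(u^2+(L\cdot n)^2\big)\ \ge\ e^{2\lambda}u^2 .\;}\tag{7}$$

*Step 3: a reverse Hölder inequality.* Let $\bar n$ and $\bar V$ be the means over $B$. Multiply (7) by $\zeta^2$, integrate, and split $n=(n-\bar n)+\bar n$.

For the first part use (W), noting that $\|\nabla(\zeta^2(n-\bar n))\|_2\le C\varepsilon$ by Poincaré's inequality. For the second part integrate by parts, using
$$2\,\partial_1V\times\partial_2V=\partial_1\big((V-\bar V)\times\partial_2V\big)-\partial_2\big((V-\bar V)\times\partial_1V\big)$$
and $\|V-\bar V\|_2\le C\|\nabla V\|_1$. The result is
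$$\|\zeta u\|_2^2\le C\varepsilon\|v\|_2^2+Cr^{-1}\|v\|_1\|v\|_2 .$$
Combining this with (6) and $\|\zeta\|_2\le Cr^{-1}\|v\|_1$, we get
$$\langle v\rangle_{2,B/2}^2\le C\varepsilon\langle v\rangle_{2,B}^2+C\varepsilon^{-1}\langle v\rangle_{1,B}^2 .$$
Choose $\varepsilon$ with $C\varepsilon\le\theta$. By (G), $v\in L^s(B_0/4)$ for some $s>2$. Since $|H|\le C_0|u|$, the proposition follows from (4) and the Calderón–Zygmund inequality. ∎

*Proof of Theorem A.* Near each point, $k\in L^s$ and $U\in L^{s'}$ for some $s>2$: take $s=p$ if $p>2$, and use Proposition 2 if $p=2$. By (5) and Lemma 1, $U$ is locally bounded. By (1), so is $H$.

Let $\mathcal S_j=\bigcap_{t<\infty}W^{j,t}_{\rm loc}$. By (4), $\Phi\in\mathcal S_2$. Under the additional hypothesis, $u$ and $F(H^2)$ are smooth functions of $H$, and $H$ is a smooth function of $u=U\cdot n$.

Suppose that $\Phi\in\mathcal S_{j+1}$ with $j\ge1$. Then $n\in\mathcal S_j$ and $X\in\mathcal S_{j-1}$, so $U\in\mathcal S_j$ by (5). Hence $H\in\mathcal S_j$, and $\Phi\in\mathcal S_{j+2}$ by (4). By induction, $\Phi$ is smooth. ∎

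## 4. Proof of Theorem B

For $0<\varepsilon\le1$, call a disc $B$ *$\varepsilon$-small* if
$$\operatorname{osc}_B\lambda+\|\nabla\lambda\|_{L^2(B)}+\|k\|_{L^2(B)}\le\varepsilon .$$
This property passes to subdiscs. The next lemma is the classical control of the conformal factor [MS], [H], and does not involve criticality. We include Hélein's argument for completeness.

**Lemma 3.** *For each $\varepsilon\in(0,1]$ there are $\varepsilon_0(\varepsilon)>0$ and $r_0(\varepsilon,m,\Lambda)\in(0,\frac12]$ such that, under (2), every disc $D_{r_0}(a_0)$ with $|a_0|\le1$ is $\varepsilon$-small.*

*Proof.* Any positively oriented orthonormal tangent frame $E_1,E_2$ of class $W^{1,2}$ along a weak immersion satisfies
$$d(E_1\cdot dE_2)=(\partial_1E_1\cdot\partial_2E_2-\partial_2E_1\cdot\partial_1E_2)\,dx=\det A\;d\mathrm{vol}_g .\tag{8}$$
The second equality holds because only normal components contribute to the products. The frame $E_j=e^{-\lambda}\partial_j\Phi$ has $E_1\cdot dE_2=-{*d\lambda}$.

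For $0<\rho\le\frac74$, write $\lambda=\lambda_0+\mu$ on $D_\rho$, with $\lambda_0$ harmonic and $\mu\in W_0^{1,2}(D_\rho)$. Rotate the frame by a harmonic conjugate of $\lambda_0$, so that $E_1\cdot dE_2=-{*d\mu}$. Then $|\nabla E_1|^2+|\nabla E_2|^2=2|\nabla\mu|^2+|\nabla n|^2$. With $y(\rho)=\|\nabla\mu\|_{L^2(D_\rho)}$, (8) and (W) give
$$\|\mu\|_\infty+y\le C(y^2+\varepsilon_0^2).$$

After rescaling to $D_1$, $\nabla\mu$ is the orthogonal projection of $\rho\,(\nabla\lambda)(\rho\,\cdot)$ onto $\nabla W_0^{1,2}(D_1)$. So $y$ is continuous and $y(0+)=0$. If $2C\varepsilon_0<1$, the last inequality excludes the value $y=\varepsilon_0$. Thus $y<\varepsilon_0$ throughout, and $\|\mu\|_\infty+y\le\varepsilon_0$ at $\rho=\frac74$.

For this $\rho$, harmonicity gives $|\nabla\lambda_0|\le C(m+1)$ on $D_{3/2}$. On that disc we therefore have $\operatorname{osc}\lambda\le C(m)$, and hence $e^{2\lambda}\le C(m)\Lambda$. So on $D_{r_0}(a_0)$ the sum defining smallness is at most $4\varepsilon_0+C(m,\Lambda)r_0$. ∎

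*Proof of Theorem B.* By Theorem A, $\Phi$ is smooth. Constants now depend only on $q$. Let $B_0=D_{r_0}(a_0)$ be an $\varepsilon$-small disc from Lemma 3, with $\varepsilon=\varepsilon(q)$ to be chosen. Put
$$\omega=e^{\lambda(a_0)}(1+H^2)^{1/2},$$
so that $\omega\le Ck$ on $B_0$. We claim:
$$\text{if }D_r(a)\subset B_0\text{ and }r\omega\le2\text{ on }D_r(a),\text{ then }\ \omega(a)\le C\langle\omega\rangle_{p,D_r(a)}.\tag{9}$$

Indeed, by (4) the map $\Psi(x)=(\Phi(a+rx)-\Phi(a))/(re^{\lambda(a_0)})$ satisfies $|\nabla\Psi|+|\Delta\Psi|\le C$ on $D_1$. So $\nabla^2\Psi$, and with it $rk(a+r\,\cdot)$, is bounded in $L^q(D_{1/2})$. Apply Lemma 1 with $s=q$ to (5), rescaled from $D_{r/2}(a)$. Since $q'\le p'$, we obtain
$$1+|U(a)|\le C\langle1+|U|\rangle_{p',D_r(a)} .$$
This proves (9), because $(1+|U|)^{p'}$ is comparable to $(1+H^2)^{p/2}$.

We find the right scale by the point-selection argument familiar from harmonic maps [S]. Let $d(x)=\operatorname{dist}(x,\partial B_0)$, and let $a$ maximize the product $d(x)\omega(x)$ over $\overline{B_0}$. Suppose that the maximum exceeds $2$, and put $r=1/\omega(a)<d(a)/2$. On $D_r(a)$ we have $d\ge d(a)/2$, hence $r\omega\le2$. By (9),
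$$1=(r\omega(a))^p\le \frac C{r^2}\int_{D_r(a)}(r\omega)^p\le C\,2^{p-2}\int_{D_r(a)}\omega^2\le C\varepsilon^2 .$$
This is false when $\varepsilon=\varepsilon(q)$ is small.

So the maximum is at most $2$, and (9) applies to $D_{r_0/2}(a_0)$. Since $\operatorname{osc}_{B_0}\lambda\le1$, it yields
$$(1+H(a_0)^2)^{p/2}e^{2\lambda(a_0)}\le Cr_0^{-2}\int_{B_0}(1+H^2)^{p/2}e^{2\lambda}\,dx .$$
As $a_0\in D_1$ was arbitrary, the theorem follows. ∎

## 5. Proof of Theorem C

First, $\Phi$ is $C^1$. For $p>2$ this is Sobolev's embedding. For $p=2$, use $|A|^2=4H^2-2\det A$. The Gram–Schmidt frame of $\Phi+tw$ does not depend on $t$ outside the support of $w$. By (8), $\int\det A\,d\mathrm{vol}_g$ therefore does not depend on $t$. So $\Phi$ is critical for $\int(1+4H^2)\,d\mathrm{vol}_g$, and Theorem A applies.

Where $n$ oscillates little, we test the equation with a cut-off height function. This is the usual Caccioppoli argument, used for fixed $p>2$ in [KLL]. Constants depend only on $q$.

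**Lemma 4.** *There are $\eta,\gamma,\varepsilon_1\in(0,1]$, depending only on $q$, such that if $B\Subset D_2$ is $\varepsilon_1$-small and $\operatorname{osc}_Bn\le\eta$, then*
$$\langle k\rangle_{(1+\gamma)p,\,B/2}\le C\langle k\rangle_{2,B}.$$

*Proof.* It suffices to prove, for $\eta\le\frac12$, that
$$\langle k\rangle_{p,B/2}^p\le C\eta\,\langle k\rangle_{p,B}^p+C(\eta,q)\,\langle k\rangle_{p/2,B}^p .\tag{10}$$
Indeed, the hypotheses pass to subdiscs. So we may fix $\eta$ with $C\eta\le\theta$ and apply (G) to $v=k^{p/2}$ with $\tau=4/q$. The resulting exponent of $k$ on the right is $2p/q\le2$.

*Rescaling.* Write $B=D_r(a)$ and $\sigma=re^{\lambda(a)}$. Put $\Psi(x)=(\Phi(a+rx)-\Phi(a))/\sigma$ on $D_1$. For the rest of the proof, $\lambda,n,b,A$ refer to $\Psi$, and $\kappa=(\sigma^2+|A|^2)^{1/2}$. Then $|\lambda|\le\varepsilon_1$, and $\kappa$ is comparable to $rk(a+r\,\cdot)$. Moreover $\Psi$ is critical for $\int\kappa^p\,d\mathrm{vol}$. By (3), every test field $w$ satisfies
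$$\int\kappa^{p-2}\operatorname{tr}(A\dot b)\,dx\le C\int\kappa^p|\nabla w|\,dx.\tag{11}$$

*The cutoff.* We have $|\nabla^2\Psi|\le C(|\nabla\lambda|+|\nabla n|)$, so $\|\nabla^2\Psi\|_2\le C\varepsilon_1$. Let $P$ be the mean of $\nabla\Psi$. The Sobolev and Poincaré inequalities give $|\Psi(x)-Px|\le C\varepsilon_1$. Together with conformality they also give $\big||Px|-|x|\big|\le C\varepsilon_1$. For small $\varepsilon_1$, therefore,
$$\big||\Psi(x)|-|x|\big|\le\tfrac1{10}\quad\text{on }D_1.$$
Fix a smooth $\chi:\mathbb R^3\to[0,1]$ equal to $1$ for $|y|\le\frac35$ and to $0$ for $|y|\ge\frac45$. Then $\zeta=\chi\circ\Psi$ has compact support in $D_1$ and equals $1$ on $D_{1/2}$. Since $\operatorname{Hess}\Psi=b\,n$,
$$|\nabla\zeta|\le C,\qquad|\operatorname{Hess}\zeta|\le C(1+\kappa).$$

*The height function.* Let $\nu$ be the mean of $n$, so that $|n-\nu|\le\eta$ and $n\cdot\nu\ge\frac12$. Let $h$ be $\nu\cdot\Psi$ minus its mean. Then
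$$\nabla h=(\nu-n)\cdot\nabla\Psi,\qquad \operatorname{Hess}h=(n\cdot\nu)\,b .$$
The function $R=|h|+|\nabla h|$ thus satisfies
$$R\le C\eta,\qquad \|R\|_p\le C\|n-\nu\|_p\le C\|\nabla n\|_{p/2}\le C\|\kappa\|_{p/2}.$$
The embedding $W^{1,p/2}\subset L^p$ used here is uniform for $p\in[2,q]$, as one sees by applying $W^{1,1}\subset L^2$ to $|f|^{p/2}$.

*Testing.* Take $w=\zeta h\nu$. Then $|\nabla w|\le C\eta$ and
$$\big|\dot b-\zeta(n\cdot\nu)^2b\big|\le C(R+\eta\kappa).$$
Since $\operatorname{tr}(Ab)=e^{2\lambda}|A|^2$, (11) gives
$$\int\zeta\kappa^{p-2}|A|^2\le C\eta\int\kappa^p+C\int\kappa^{p-1}R .$$
Add $\int\zeta\kappa^{p-2}\sigma^2\le\int\kappa^{p-1}\sigma$ and use Young's inequality:
$$\int_{D_{1/2}}\kappa^p\le C\eta\int_{D_1}\kappa^p+C(\eta,q)\,\|R+\sigma\|_p^p .$$
Since $\sigma\le\kappa$, we have $\|R+\sigma\|_p\le C\|\kappa\|_{p/2}$. This proves (10). ∎

*Proof of Theorem C.* Let $B_0=D_{r_0}(a_0)$ be an $\varepsilon$-small disc from Lemma 3, with $\varepsilon\le\varepsilon_1$ to be chosen. Call a disc $B\subset B_0$ *flat* if $\operatorname{osc}_Bn\le\eta$. If $B$ is flat and has radius $r$, then Morrey's inequality and Lemma 4 give
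$$\operatorname{osc}_{B/2}n\le Cr\langle k\rangle_{2+2\gamma,B/2}\le C\|k\|_{L^2(B)}\le C_1\varepsilon.\tag{12}$$
Fix $\varepsilon=\varepsilon(q)$ so that $8C_1\varepsilon\le\eta$.

We claim that $D_r(a)$ is flat whenever $D_{2r}(a)\subset B_0$. This holds for all sufficiently small $r$, because $n$ is uniformly continuous on $B_0$. Suppose it holds for the radius $r/2$, and let $D_{2r}(a)\subset B_0$. For each $x\in D_r(a)$ we have $D_r(x)\subset B_0$, so $D_{r/2}(x)$ is flat. By (12), $\operatorname{osc}_{D_{r/4}(x)}n\le C_1\varepsilon$. Dividing any segment in $D_r(a)$ into eight equal parts gives $\operatorname{osc}_{D_r(a)}n\le8C_1\varepsilon\le\eta$. The claim follows by induction.

In particular $B_0/2$ is flat. By Lemma 4 and Hölder's inequality,
$$\langle k^p\rangle_{1+\gamma,B_0/4}\le C\langle k^p\rangle_{1,B_0/2}.$$
Since $\operatorname{osc}_{B_0}\lambda\le1$, the same inequality holds for the energy density
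$$k^pe^{(2-p)\lambda}=(1+|A|^2)^{p/2}e^{2\lambda}.$$
Covering $D_1$ by at most $Cr_0^{-2}$ discs of the form $B_0/4$ completes the proof. ∎
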